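\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Incidence matrices and big nodes]{Incidence matrices and deformations of weighted homogeneous surface singularities with big nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the deformation components of a rational weighted homogeneous surface singularity whose node has self-intersection $-d$ and $t$ branches, for all $d\ge t+1$. A component is determined by its incidence matrix, and a linear algebra test decides which matrices occur. Park and Shin proved the first assertion for $d\ge t+2$. The result is sharp. For $d=t$ the incidence matrix determines the component when $t=3$, and it can fail to do so for every $t\ge4$. For $d=t+1$ weighted homogeneity cannot be dropped.
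\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The picture deformations of de Jong and van Straten~\cite{dJvS98} attach a matrix to each irreducible component of the deformation space of a sandwiched surface singularity. They asked whether this matrix determines the component, and which matrices occur. In this paper we answer both questions for all weighted homogeneous surface singularities with big nodes.

\subsection{The incidence map}

Let $\mathcal{C}(X)$ be the set of irreducible components of the reduced miniversal deformation space of a sandwiched singularity $X$. Let $C\mathcal{I}(X)$ be the finite set of its combinatorial incidence matrices, and let
\[
\phi_I\colon \mathcal{C}(X)\to C\mathcal{I}(X)
\]
be the incidence map; see Section~\ref{s:pictures}. Its image is denoted by $\mathcal{I}(X)$.

Suppose that $X$ is rational and that its minimal resolution graph is star-shaped, with a node of self-intersection $-d$ and $t\ge3$ branches. The fundamental cycle is reduced exactly when $d\ge t$. In that case $X$ has a decorated curve with smooth branches, and we always use such a curve. The node is called \emph{big} if $d\ge t+1$.

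Park and Shin~\cite[Theorem~1]{PS1} proved that $\phi_I$ is injective if $X$ is weighted homogeneous and $d\ge t+2$. Jeon and Shin~\cite{JS} proved that $\mathcal{I}(X)=C\mathcal{I}(X)$ if moreover $d\ge t+3$, by constructing P-resolutions. Recently Park and Shin~\cite{PS2} showed that Koll\'ar's finite generation conjecture fails for $d=t+2$ and for $d=t+1$. In~\cite{PS3} they compare picture deformations with a fixed incidence matrix for quotient-cusps, which have two nodes.

\subsection{Singularities with big nodes}

Let $d=t+1$ and $M\in C\mathcal{I}(X)$. For each branch, keep one row of $M$ with the smallest decoration. Any two of these $t$ rows have exactly one column in common. So they are the lines of an abstract line arrangement $\cL(M)$.

\begin{maintheorem}[Theorem~\ref{t:main}]\label{m:1}
Let $X$ be a rational weighted homogeneous surface singularity with $d\ge t+1$. Then $\phi_I$ is injective.

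Suppose that $d=t+1$, and let $a_1,\dots,a_t\in\CC$ be affine coordinates of the points where the branches meet the central curve. Then $M\in C\mathcal{I}(X)$ belongs to $\mathcal{I}(X)$ if and only if the following holds. For every set $J$ of lines which are not concurrent in $\cL(M)$, there are straight lines $y=a_\alpha x+b_\alpha$ \textup($\alpha\in J$\textup), not all through one point, having at least the concurrences prescribed by $\cL(M)$.
\end{maintheorem}

The necessity of a condition of this kind underlies the unexpected Stein fillings of Plamenevskaya and Starkston~\cite{PlS}. We prove that it is also sufficient. Thus $\mathcal{C}(X)$ can be computed from the graph and the cross-ratios.

\subsection{Singularities without a $\CC^*$-action}

In the range of~\cite{PS1}, and for three branches, homogeneity is not needed and every matrix occurs.

\begin{maintheorem}[Theorem~\ref{t:bijective}]\label{m:2}
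Let $X$ be a rational surface singularity with a star-shaped graph. If $d\ge t+2$ or $d\ge t=3$, then $\phi_I\colon\mathcal{C}(X)\to C\mathcal{I}(X)$ is bijective, and every component has a smooth normalization.
\end{maintheorem}

\subsection{Sharpness}

\begin{maintheorem}[Theorems~\ref{t:d=t} and~\ref{t:pappus}]\label{m:3}\hfill
\begin{enumerate}[(1)]
\item For every $t\ge4$ there is a star-shaped graph with $d=t$ such that $\phi_I$ is not injective for any singularity with this graph.
\item For every $t\ge15$ there is a rational singularity with a star-shaped graph and $d=t+1$ for which $\phi_I$ is not injective.
\end{enumerate}
\end{maintheorem}

Therefore, given $d\ge t\ge3$, \emph{the map $\phi_I$ is injective for all rational weighted homogeneous singularities of type $(d,t)$ if and only if $d\ge t+1$ or $t=3$.} We do not treat $d<t$, where the decorated curves have singular branches.

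\subsection{How to prove injectivity}

The idea of reducing to a line arrangement is taken from Park and Shin~\cite{PS1}, who build on Starkston~\cite{St}. For $d\ge t+2$ only three simple types of arrangements appear, and their proof uses that each type has a connected realization space. For $d=t+1$ every arrangement appears, and realization spaces may be disconnected or empty.

We work instead with arrangements of \emph{curves}. We show that the closure of their parameter space is locally irreducible at a pencil of straight lines. The reason is that the points flowing to the pencil under homotheties form a vector space, and at each nonzero point of that space the problem splits into problems with fewer lines.

\subsection{Organization}

In Section~\ref{s:pictures} we describe the fibers of $\phi_I$ by equations. Section~\ref{s:comb} treats the combinatorics of the branches, and Section~\ref{s:reduction} uses it to eliminate them. We study pencils of lines in Section~\ref{s:pencils}. Theorems~\ref{m:1} and~\ref{m:2} are proved in Section~\ref{s:main}, and Theorem~\ref{m:3} in Section~\ref{s:examples}.

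\subsection*{Notations}

We work over $\CC$ with small representatives of germs. A \emph{component} of a germ is an irreducible component. A \emph{unit} is a holomorphic function that does not vanish at the base point.

\section{Picture deformations with smooth branches}\label{s:pictures}

This section puts the theory of de Jong and van Straten~\cite{dJvS94,dJvS98} in the form that we need.

Let $X$ be a rational surface singularity with reduced fundamental cycle $E=\sum E_v$ on its minimal resolution $\widetilde X$. Attach $-E\cdot E_v$ \emph{leaves} to each vertex $v$ of the dual graph. This gives a tree $T$ in which $v$ has valency $-E_v^2$. Let $\rho$ be the distance in $T$. Number the leaves $0,\dots,s$, call $0$ the \emph{root}, and put
\[
l_i=\rho(0,i),\qquad c_{ij}=\tfrac12\bigl(l_i+l_j-\rho(i,j)\bigr).
\]

\subsection{Combinatorial incidence matrices}

\begin{definition}
A \emph{combinatorial incidence matrix} of $X$ is a finite multiset $M$ of partitions of the leaves into two nonempty parts, called \emph{columns}, such that exactly $\rho(i,j)$ columns separate any two leaves $i$ and $j$. A column has \emph{type} $ij|kl$ if it separates $\{i,j\}$ from $\{k,l\}$.
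\end{definition}

Let $C_i\subset M$ be the set of columns that separate $i$ from the root. The condition says that $|C_i|=l_i$ and $|C_i\cap C_j|=c_{ij}$. So this is the usual definition, with rows $C_1,\dots,C_s$.

\subsection{Presentations}

A function $x$ on $X$ is \emph{general} if its divisor on $\widetilde X$ is $E+H_0+\dots+H_s$, where the $H_i$ are disjoint smooth curves transversal to $E$ at smooth points. The $H_i$ correspond to the leaves. The curve $\{x=0\}\subset X$ is then the union $L$ of the coordinate axes in $\CC^{s+1}$; see~\cite{dJvS94}.

A \emph{presentation} of $X$ consists of polynomials $f_1,\dots,f_s$ with $f_i(0)=0$, $\deg f_i<l_i$ and $\ord(f_i-f_j)=c_{ij}$, such that $X$ is the singularity $X(C,l)$ of the decorated curve $C=\bigcup\{y=f_i(x)\}$. That is, $X$ is the germ at the origin of
\[
\Spec\CC\bigl[x,\ y,\ x^{l_i}/(y-f_i)\bigr].
\]

Fix a presentation and an integer $N>\sum l_i$. Let $\cD$ be the germ at $(f_i,x^{l_i})$ of the space of polynomials $(F_i,G_i)$ such that $\deg F_i<N$, $G_i$ is monic of degree $l_i$, and the Weierstrass polynomial of $F_i-F_j$ divides $G_i$ for all $i\ne j$. Let $X_{F,G}$ be the surface whose coordinates are $x$, $y$ and $w_i=G_i/(y-F_i)$, with $x$ in a small disk $\Delta$.

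\begin{proposition}[{cf.~\cite{dJvS94}, \cite[Theorem~3.3, \S4]{dJvS98}}]\label{p:versal}\hfill
\begin{enumerate}[(1)]
\item For any choice of the root, every general function is the coordinate $x$ of a presentation.
\item The surfaces $X_{F,G}$ form a deformation of $X$, and the induced map $\cD\to\Def(X)$ is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
With $a_{ij}=G_i/(F_j-F_i)$ we have
\begin{equation}\label{e:equations}
(y-F_i)w_i=G_i,\qquad w_iw_j=a_{ji}w_i+a_{ij}w_j.
\end{equation}
By these relations and partial fractions, $1$ and the powers of $y$ and of the $w_i$ form a basis over $\mathcal{O}_{\cD\times\Delta}$. So the family is flat.

Put $w_0=y$. We claim that a deformation of $L$ over a complete local ring $R$ has coordinates in which each $w_iw_j$ ($i\ne j$) is an $\mathfrak m_R$-linear combination of $1,w_i,w_j$, and that such coordinates lift along surjections of rings. It suffices to treat a small extension with kernel $J$. Arbitrary lifts satisfy the relations up to errors $\epsilon_{ij}\in J\otimes\widehat{\mathcal O}_L$. Expanding $w_k(w_iw_j)=w_j(w_iw_k)$ shows that $w_k\epsilon_{ij}-w_j\epsilon_{ik}$ is affine linear in the coordinates. Hence $\epsilon_{ij}$ is constant on the $k$th axis for $k\ne i,j$. Up to a combination of $1,w_i,w_j$, it therefore equals $w_i\psi_{ij}(w_i)+w_j\psi_{ji}(w_j)$ with $\psi_{ij}(0)=\psi_{ji}(0)=0$. Replacing each $w_j$ by $w_j-\sum_{i\ne j}\psi_{ij}(w_i)$ proves the claim.

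After translating $w_i$, the relation for $yw_i$ reads $(y-F_i)w_i=G_i$. Comparing $y(w_iw_j)$ with $(yw_i)w_j$ then gives \eqref{e:equations} and $G_i=a_{ij}(F_j-F_i)$.

For (1), take $R=\CC[[x]]$. We have $G_i\ne0$ because $X$ is irreducible. After multiplying $w_i$ by a unit, $G_i$ is a power of $x$ and $F_i$ is a polynomial of lower degree. Artin approximation makes the coordinates convergent, and the orders are read off from the resolution.

For (2), let $A'\to A$ be a small extension of Artin rings with kernel $J$. Suppose that we are given a point of $\cD(A)$ and an extension of its deformation over $A'$. The claim for $A'[[x]]\to A[[x]]$ gives power series $F_i,G_i$ that define the extension. Rescaling $w_i$ makes $G_i$ a monic polynomial. The tail $\epsilon_i\in J\otimes x^N\CC[[x]]$ of $F_i$ is removed by the substitution
\[
y\mapsto y-\sum_i\epsilon_i\prod_{j\ne i}\frac{y-f_j}{f_i-f_j},
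\]
which multiplies $y-F_i$ and $F_i-F_j$ by units.
\end{proof}

\subsection{The fibers of the incidence map}

The \emph{marked points} of $(F,G)\in\cD$ are the points $(\xi,F_i(\xi))$ with $G_i(\xi)=0$. We call $(F,G)$ a \emph{picture} if every $G_i$ has simple roots and distinct marked points have distinct $x$-coordinates. The \emph{incidence matrix} of a picture has one column for each marked point, which records the curves $y=F_i$ through it.

For $M\in C\mathcal{I}(X)$, take a variable $x_p$ for each column $p$ and put $P_K=\prod_{p\in K}(x-x_p)$ for $K\subset M$. Let $Y_M$ be the germ at $(0,f)$ of
\[
\bigl\{(x_p,F_i)\ \big|\ \deg F_i<N,\ \ P_{C_i\cap C_j}\text{ divides }F_i-F_j\text{ for all }i\ne j\bigr\}.
\]
On $Y_M$ the quotients $(F_i-F_j)/P_{C_i\cap C_j}$ are units near $x=0$. A component of $Y_M$ is \emph{strict} if no two of the $x_p$ agree identically on it. Let $\Sigma_M$ be the group that permutes equal columns.

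\begin{lemma}\label{l:fiber}
The general point of each component of $\cD$ is a picture. Its incidence matrix defines $\phi_I$, and $\phi_I^{-1}(M)$ is the set of $\Sigma_M$-orbits of strict components of $Y_M$.
\end{lemma}

\begin{proof}
Suppose that $(F,G)$ fails to be a picture over $x=\xi$. Choose a marked point $(\xi,\eta)$ and a value $\xi'$ near $\xi$. For each curve $j$ through this point, multiply $G_j$ by $(x-\xi')/(x-\xi)$, and do the same to $F_j-\eta$ near $\xi$. Leave $F_j$ unchanged near the other roots. By the Chinese remainder theorem, these local functions agree, modulo the product of the new $G_i$, with polynomials of degree $<N$ close to the $F_j$. This gives a nearby point of $\cD$ with a single simple marked point over $\xi'$. Finitely many such steps give a picture.

At a picture, the zeros of $F_i-F_j$ in $\Delta$ are simple. At nearby points of $\cD$ they remain roots of both $G_i$ and $G_j$. So the pictures with a given matrix $M$ form an open subset of $\cD$. The map $Y_M\to\cD$ given by $G_i=P_{C_i}$ is finite. It makes the locus where the $x_p$ are distinct a $\Sigma_M$-covering of that open subset. The lemma now follows from Proposition~\ref{p:versal}.
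\end{proof}

The next lemma uses the Lefschetz fibration defined by $x$, as in~\cite{PlS}.

\begin{lemma}\label{l:independent}
The map $\phi_I$ does not depend on the root or on the presentation.
\end{lemma}

\begin{proof}
For a picture, $X_{F,G}$ is obtained by blowing up the marked points in $\Delta\times\CC$ and removing the strict transforms of the curves. So $x$ has one critical point for each column. The two components of the fiber through that point divide the $s+1$ ends as the column does.

Consider any function close to $x$ on a smooth surface close to $X$. Its fibers are small deformations of $L$. Such curves are trees of smooth curves meeting like coordinate axes, so on a smooth surface they have only separating nodes. Hence all critical points are nondegenerate, and under perturbation they move continuously and keep their partitions of the ends. Thus $\phi_I$ depends only on $x$, and it is locally constant in $x$.

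The general functions form a connected set. A loop in it may permute leaves attached to a common vertex. Two such leaves $i,i'$ are separated by exactly two columns, and every other leaf is on the side of $i$ in exactly one of the two. So the transposition of $i$ and $i'$ exchanges these columns and preserves $M$.
\end{proof}

\section{Combinatorial incidence matrices of star-shaped graphs}\label{s:comb}

From now on the graph is star-shaped with $d\ge t$, and $M\in C\mathcal{I}(X)$.

\subsection{Arms}

An \emph{arm} is the set of leaves attached to one branch, ordered by distance from the node, with ties broken arbitrarily. If $d\ge t+1$, we take the root at the node, and each further leaf at the node is an arm by itself. The first leaf of an arm is called \emph{initial}. If $d=t$, we take an initial leaf as the root.

Order all leaves as follows. The root and the initial leaves come first. The others follow arm by arm, beginning with the arm of the root if there is one. For a non-initial leaf $k$ of an arm, let $k^-$ be its predecessor in the arm.

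Suppose that $i<k$ lie in one arm, and that $j$ lies outside this arm or before $i$. Then
\begin{equation}\label{e:two}
\rho(j,i)+\rho(i,k)-\rho(j,k)=2.
\end{equation}
So for $j<k$ with $j\ne k^-$, exactly one column $\sigma_k(j)$ separates $k^-$ from $\{j,k\}$. Let $S_k\subset M$ be the image of $\sigma_k$. We call the fibers of $\sigma_k$ \emph{blocks}. Counting the columns that separate pairs of leaves gives the following.

\begin{lemma}\label{l:cross}
Let $p=\sigma_k(j)$ and $p'=\sigma_k(j')$ be different. Then $p$ is the only column of type $jk|j'k^-$, and $p'$ is the only column of type $j'k|jk^-$. The number of columns of type $jj'|k^-k$ exceeds by one the distance in $T$ between the paths $[j,j']$ and $[k^-,k]$.
\end{lemma}

\subsection{A standard form}

We choose a set $R_i$ of columns, called a \emph{row}, for each leaf $i$ in an arm. A column of $M$ will separate $i$ and $j$ exactly when it lies in just one of $R_i$ and $R_j$. Moreover, for a constant $n$, we will have
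\begin{equation}\label{e:standard}
\begin{aligned}
|R_i\setminus R_k|&=1&&\text{for $i<k$ in one arm},\\
|R_i\cap R_j|&=n&&\text{for $i,j$ in different arms}.
\end{aligned}
\end{equation}
If $d\ge t+1$, take $R_i=C_i$, $R_0=\varnothing$ and $n=1$.

Let $d=t=3$, with initial leaves $h_1,h_2,h_3$. Let $R_i'$ be the set of columns that separate $i$ from at least two of the $h_\alpha$, and let $d_i$ be the distance from $i$ to the node. The sets $R'_{h_\alpha}$ are disjoint, of size $d_{h_\alpha}$. Let $k$ lie in the arm $\alpha$. Computing distances, we find that $\varepsilon_k=|R'_k\cap R'_{h_\beta}|$ is the same for both $\beta\ne\alpha$, and that
\[
|R_k'|=d_k+2\varepsilon_k,\qquad |R'_k\cap R'_j|=\varepsilon_k+\varepsilon_j,\qquad |R'_i\setminus R'_k|=1+\varepsilon_i-\varepsilon_k
\]
for $j$ in another arm and $i<k$ in the same arm. Taking $i=h_\alpha$ gives $\varepsilon_k\le1$, and $R'_{h_\alpha}\subset R_k'$ exactly when $\varepsilon_k=1$. If $\varepsilon_i=1$ and $\varepsilon_k=0$, then $R'_i\setminus R'_k$ has two elements but meets all three sets $R'_{h_\beta}$, which is absurd. So $\varepsilon$ is nondecreasing along each arm.

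Now add three \emph{virtual} columns $c_1,c_2,c_3$. The column $c_\alpha$ lies in all rows except those $k$ of the arm $\alpha$ with $\varepsilon_k=1$. The enlarged rows $R_i$ satisfy \eqref{e:standard} with $n=3$. Only virtual columns lie in two initial rows, and a virtual column occupies an initial segment of each arm.

\subsection{The forest of columns}

Assume that $d\ge t+1$ or $d=t=3$. A column $p$ \emph{enters} at $k$ if $p\in R_k$ and either $k$ is initial or $p\notin R_{k^-}$. For non-initial $k$, let $q_k$ be the unique column in $R_{k^-}\setminus R_k$; we say that it \emph{exits} at $k$. We compare columns lexicographically, as $0$--$1$ vectors indexed by the rows, and we put $q_k=\infty$ for initial $k$.

The next lemma is analogous to the analysis of homology classes of chains of spheres by Lisca~\cite{Li} and Starkston~\cite{St}.

\begin{lemma}\label{l:columns}\hfill
\begin{enumerate}[(1)]
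\item A column exits at most once. If $p$ enters at a non-initial $k$, then every earlier row containing $p$ contains $q_k$, and $p<q_k$.
\item If $p$ enters at two rows $j,k$, not both initial, then the smaller of $q_j,q_k$ enters at the other row. Moreover $p$ enters nowhere else.
\item If $p$ enters at $j<k$ in one arm, then each $r\in R_{k^-}\setminus R_j$ lies in no row outside the arm or before $j$, and it lies in all rows of the arm from $k^-$ on.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the rows as vectors. Put $A_k=R_k-R_{k^-}$, and $A_k=R_k$ for initial $k$. Let $k$ be non-initial. By \eqref{e:standard}, for $j<k$ with $j\ne k^-$ we have
\[
R_j\cdot A_k=A_j\cdot A_k=0,\qquad A_{k^-}\cdot A_k=-1.
\]
The only negative entry of $A_k$ is at $q_k$. This gives (1).

In (2) the rows $j,k$ are not consecutive in an arm, so $A_j\cdot A_k=0$. Hence $q_k$ enters at $j$, or $q_j$ enters at $k$. By (1) these imply $q_k<q_j$ and $q_j<q_k$ respectively, so only one holds. Thus $p$ is the only column entering at both rows. Suppose that $p$ enters at a third row, and rename so that $q_k$ is least among the three. Then $p$ and $q_k$ both enter at the other two rows, which must therefore be initial. This is impossible for $n=1$. For $n=3$ it makes $p$ virtual, and virtual columns enter only at initial rows.

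In (3) we have $R_j\setminus R_{k^-}=\{p\}$. A row $R_i$ outside the arm or before $j$ does not contain $p$, and it satisfies $|R_i\cap R_j|=|R_i\cap R_{k^-}|$. So it does not contain $r$. A row $R_i$ of the arm with $i\ge k$ contains $p$ by (1). So it misses a column of $R_j\cap R_{k^-}$, and therefore it contains the rest of $R_{k^-}$.
\end{proof}

Thus there are three kinds of columns. A \emph{free} column enters once. A \emph{core} column enters at two or more initial rows and nowhere else. A \emph{satellite} enters exactly twice, the second time at a non-initial row $k$; we call $q_k$ its \emph{parent}. By (1) this makes the columns into a forest, and the top of each tree is its only non-satellite. Each column of $S_k$ is $q_k$ or a child of $q_k$.

Two columns are \emph{adjacent} if they lie in a common $S_k$; connectedness will refer to this relation. A set $K\subset M$ is \emph{closed} if, whenever it contains columns of types $ij|kl$ and $ik|jl$, it also contains one of type $il|jk$. A block of $\sigma_k$ is \emph{small} if all its leaves are attached to the same vertex as $k^-$.

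\begin{proposition}\label{p:forest}\hfill
\begin{enumerate}[(1)]
\item The bipartite incidence graph of the columns and the sets $S_k$ is a forest. Each of its trees contains at most one core column.
\item A small block contains a leaf $j$ such that the column $r\ne\sigma_k(j)$ separating $j$ from $k^-$ lies in no $S_h$.
\item A nonempty closed connected set $K\subset M$ consists of one column.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from the discussion above.

(2) The block of $q_k$, if it occurs, contains a leaf outside the arm. So a small block belongs to a satellite $p$. Let $j$ be the first row containing $p$. It lies in the block, so $\rho(j,k^-)=2$, and we have $R_j\setminus R_{k^-}=\{p\}$ and $R_{k^-}\setminus R_j=\{r\}$. By Lemma~\ref{l:columns}(3), $r$ enters only at rows $h$ of the arm with $j<h<k$. At such a row $\rho(h^-,h)=2$ and no virtual column exits, so exactly one column enters. If $r$ entered twice, Lemma~\ref{l:columns}(2) would make it enter and exit at the same row. So $r$ is free, and it never exits.

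(3) Suppose that $|K|\ge2$. Then each column of $K$ is adjacent to another column of $K$.

\emph{Case 1: some column of $K$ lies on only one arm.} Let $p$ be a least such column, and let $p,p'\in S_h\cap K$ be different. If $p=q_h$, then by Lemma~\ref{l:columns}(1) the child $p'$ is smaller and lies on the same single arm, a contradiction. Otherwise $p$ enters at $j<h$ in one arm, and $p=\sigma_h(j)$. As $K$ is closed, Lemma~\ref{l:cross} gives a column $r\ne p$ of $K$ separating $j$ from $h^-$. Then $r\in R_{h^-}\setminus R_j$. By Lemma~\ref{l:columns}(3), $r$ lies on one arm and $r<p$, again a contradiction.

\emph{Case 2: every column of $K$ lies on at least two arms.} Then a column of $K$ enters each arm at most once. If a satellite lies on two arms, its parent lies on both. So the top of the tree containing $K$ is a core column $c=q_h$. Let $\alpha$ be the arm of $h$. We note three facts.
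\begin{enumerate}[(a)]
\item Every column of $K$ lies on $\alpha$. Indeed $c$ and its children do, and a satellite on two arms whose parent is a satellite has the same arms as its parent.
\item Some leaf $o$ satisfies $R_o\cap K=\varnothing$. For $n=1$ take the root. For $n=3$ take $h_\alpha$: the column $c$ is virtual, its children on two arms enter $\alpha$ only at $h$, and Lemma~\ref{l:columns}(1) applies to their descendants.
\item Two rows in different arms share at most one column of $K$. This is clear for $n=1$. For $n=3$, passing from $R_j\cap R_{k^-}$ to $R_j\cap R_k$ with $j<k$ can only replace $q_k$ by a child. So $R_j\cap R_k$ has one column in the tree of each virtual column.
\end{enumerate}

We claim that some row meets $K$ in exactly one column. Suppose not. In each arm $\beta$ that meets $K$, the first row meeting $K$ contains two columns of $K$. By \eqref{e:standard} one of them, say $p_\beta$, lies in the last row of $\beta$. Hence it lies in all rows of $\beta$ that meet $K$. Let $\beta\ne\alpha$ be another arm of $p_\alpha$. By (a), a row of $\alpha$ and a row of $\beta$ both contain $p_\alpha$ and $p_\beta$, so $p_\alpha=p_\beta$ by (c). In the same way every column of $K$ on $\beta$ equals $p_\beta$. This contradiction proves the claim.

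So let $R_i\cap K=\{p\}$, and let $p'\in K$ be adjacent to $p$. By Lemma~\ref{l:cross}, some row $R_j$ contains both $p$ and $p'$, and some row $R_{j'}$ contains $p'$ but not $p$. Then $p$ has type $ij|oj'$, and $p'$ has type $jj'|oi$. So $K$ has a column of type $ij'|oj$. It lies in $R_i$ and differs from $p$, a contradiction.
\end{proof}

\section{From picture deformations to line arrangements}\label{s:reduction}

\subsection{Equations}

\begin{lemma}\label{l:quartet}
Let $K_1,K_2,K_3$ be the sets of columns of types $ij|kl$, $ik|jl$, $il|jk$. On $Y_M$ we have $u_1P_{K_1}+u_2P_{K_2}+u_3P_{K_3}=0$ with units $u_1,u_2,u_3$.
\end{lemma}

\begin{proof}
Use the identity
\begin{equation}\label{e:plucker}
(F_i-F_j)(F_k-F_l)-(F_i-F_k)(F_j-F_l)+(F_i-F_l)(F_j-F_k)=0,
\end{equation}
in which the factors containing $F_l$ are replaced by $1$ if $l$ is the root. A column of none of the three types contributes the same power of $x-x_p$ to all three terms, and we cancel it.
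\end{proof}

Let $Y_0$ be defined like $Y_M$, with all the $x_p$ but with only the initial $F_i$. For non-initial $k$ put $m_k=c_{kk^-}$, or $m_k=1$ if $k^-$ is the root.

\begin{lemma}\label{l:step}
Suppose that $t=3$ or that the root is not a predecessor. Then $Y_M$ is defined in $Y_0\times\prod_k\CC^{N-m_k}$ by $|S_k|-1$ equations for each non-initial $k$.
\end{lemma}

\begin{proof}
We add the $F_k$ in order. Suppose first that $k^-\ne0$, and let $q=\sigma_k(0)$, so that $C_{k^-}\setminus C_k=\{q\}$. Write
\[
F_k=F_{k^-}+uP_{C_k\cap C_{k^-}},
\]
where the polynomial $u$ has $N-m_k$ coefficients. Let $j<k$ with $j\ne0,k^-$. Then $c_{jk}=c_{jk^-}$ by \eqref{e:two}. If $\sigma_k(j)=q$, then $C_j\cap C_k=C_j\cap C_{k^-}$, and the condition for $(j,k)$ holds automatically.

If $\sigma_k(j)=p\ne q$, then $C_j\cap C_k$ is obtained from $C_j\cap C_{k^-}$ by replacing $q$ with $p$. Write $F_j-F_{k^-}=vP_{C_j\cap C_{k^-}}$. The condition for $(j,k)$ becomes
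\begin{equation}\label{e:step}
x_p-x_q=\frac{u(x_p)}{v(x_p)}\prod_{r\in (C_k\cap C_{k^-})\setminus C_j}(x_p-x_r).
\end{equation}
Let $j'$ be in the same block as $j$. Then
\[
P_{C_k\cap C_j}P_{C_{k^-}\cap C_{j'}}=P_{C_k\cap C_{j'}}P_{C_{k^-}\cap C_j},
\]
and this polynomial divides $P_{C_k\cap C_{k^-}}P_{C_j\cap C_{j'}}$. So by \eqref{e:plucker} the condition for $(j,k)$ implies the condition for $(j',k)$. Thus each block other than that of $q$ gives one equation.

If $k^-=0$, the other earlier leaves are two initial leaves $i,j$. Their rows meet $C_k$ in $q=\sigma_k(i)$ and $p=\sigma_k(j)$. Write $F_k=F_i+u\cdot(x-x_q)$. The remaining condition $F_k(x_p)=F_j(x_p)$ holds automatically if $p=q$.
\end{proof}

\subsection{Line arrangements}

An \emph{arrangement} on a finite set $I$ of at least two \emph{lines} is a set $\cL$ of subsets $c\subset I$, called \emph{points}, such that $|c|\ge2$ and any two lines lie in exactly one point. Suppose that each line lies in fewer than $N$ points. Define
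\[
Z_\cL=\bigl\{(x_c,F_\alpha)\ \big|\ \deg F_\alpha<N,\ \ F_\alpha(x_c)=F_\beta(x_c)\text{ for }\alpha,\beta\in c\bigr\}.
\]
Let $Z_\cL^\circ$ be the open subset where the points on each line have distinct coordinates $x_c$, and let $\overline Z_\cL$ be its closure. By interpolation, $Z^\circ_\cL$ is a vector bundle over a Zariski open subset of $\CC^{\cL}$. So $\overline Z_\cL$ is an irreducible variety. Its local components are those of $Z_\cL$ on which the $x_c$ are pairwise distinct functions.

If $d\ge t+1$, the initial rows and the core columns of $M$ form an arrangement $\cL(M)$. The presentation gives a point $z_f=(0,(f_\alpha))\in Z_{\cL(M)}$, where $\alpha$ runs over the initial leaves. Let $Z$ be the germ of $Z_{\cL(M)}$ at $z_f$. If $d=t=3$, let $Z$ be a point.

\begin{theorem}\label{t:reduction}
If $d\ge t+1$, then $\phi_I^{-1}(M)$ is in bijection with the set of components of the germ $(\overline Z_{\cL(M)},z_f)$, which may be empty. If $d=t=3$, then $\phi_I^{-1}(M)$ has one element. If $Z$ is smooth, a component with matrix $M$ has a smooth normalization.
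\end{theorem}

\begin{proof}
\emph{Step 1: $Y_M$ is the product of $Z$ and a smooth germ.} This holds for $Y_0$, and the $x_p$ of the non-core columns are among the coordinates of the smooth factor. By Lemma~\ref{l:step} there remain $e=\sum(|S_k|-1)$ equations.

For each $k$, choose $p_0\in S_k$ whose block contains a leaf $j_0$ outside the arm. For each other $p\in S_k$, choose $j$ in its block, not attached to the vertex of $k^-$ if possible, and otherwise as in Proposition~\ref{p:forest}(2). Apply Lemma~\ref{l:quartet} to $j,j_0,k^-,k$ and put $x=0$. By Lemma~\ref{l:cross} we get a relation on $Y_M$ with linear part
\[
\lambda x_p+\lambda_0x_{p_0}+\lambda'x_r,\qquad\lambda\lambda_0\ne0.
\]
The last term occurs only for a small block, and then $r$ lies in no $S_h$.

In each tree of Proposition~\ref{p:forest}(1) fix one column, namely the core column if there is one. There are $e$ other columns, and the Jacobian of our $e$ relations with respect to their variables is triangular and invertible. The relations lie in the ideal of the $e$ equations, so the Jacobian of the equations is invertible too. The implicit function theorem gives Step~1.

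A repeated column is not a core column and lies in no $S_k$. So $\Sigma_M$ acts as a product of symmetric groups permuting coordinates of the smooth factor. It preserves each component, and $Y_M/\Sigma_M$ is smooth if $Z$ is. By Lemma~\ref{l:fiber} it remains to prove the following.

\emph{Step 2: a component $B$ of $Y_M$ on which the core variables are distinct is strict.} Divide $M$ into \emph{clusters}, on each of which the functions $x_p|_B$ agree. Let $\kappa$ be the number of clusters, and let $n_k$ be the number of clusters meeting $S_k$. Each cluster $K$ is closed: evaluate Lemma~\ref{l:quartet} at the common value $x_K$, at a general point of $B$.

Fix general values of the $x_p$ and of the $F_j$ with $j<k$. We claim that $F_k$ then satisfies at least $m_k+n_k-1$ independent affine linear conditions. This is clear if $k^-=0$. Otherwise the pair $(k^-,k)$ prescribes $|C_k\cap C_{k^-}\cap K|$ Taylor coefficients of $F_k$ at each $x_K$, which is $m_k$ in total. Suppose that $K$ contains $p=\sigma_k(j)$ but not $q=\sigma_k(0)$. By \eqref{e:step}, $C_k\cap C_{k^-}\cap K\subset C_j$. Since also $p\in C_j\cap C_k$, the pair $(j,k)$ prescribes one more coefficient at $x_K$. This proves the claim.

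Compare the resulting upper bound for $\dim B$ with its value from Step~1. After cancelling common terms we get
\[
|M|-\sum_k(|S_k|-1)\le\kappa-\sum_k(n_k-1),
\]
that is,
\[
\sum_K\Bigl(|K|-\sum_k\max(|S_k\cap K|-1,0)\Bigr)\le\kappa.
\]
By Proposition~\ref{p:forest}(1), each summand is the number of connected pieces of $K$. So every cluster is connected. By Proposition~\ref{p:forest}(3), every cluster is a single column.
\end{proof}

\section{Deformations of pencils of lines}\label{s:pencils}

Let $\cL$ be an arrangement on $I$, and let $a=(a_\alpha)_{\alpha\in I}$ be distinct complex numbers. For $J\subset I$, let $\cL|_J$ consist of the sets $c\cap J$ with at least two elements.

\begin{definition}
The arrangement $\cL$ is \emph{$a$-admissible} if the following holds for every $J\subset I$ not contained in a point of $\cL$. There are lines $y=a_\alpha x+b_\alpha$ ($\alpha\in J$), not all through one point, such that the lines of each point of $\cL|_J$ are concurrent.
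\end{definition}

The concurrences are linear conditions on $b$. So admissibility says that certain explicit vector spaces have dimension at least $3$.

\begin{theorem}\label{t:pencil}
The pencil $z_a=(0,(a_\alpha x))$ lies in $\overline Z_\cL$ if and only if $\cL$ is $a$-admissible. In that case the germ $(\overline Z_\cL,z_a)$ is irreducible.
\end{theorem}

We first split the problem at an arrangement of straight lines.

\begin{lemma}\label{l:product}
Let $z=(\xi_c,(a_\alpha x+b_\alpha))\in Z_\cL$. For each intersection point $P$ of these lines, let $\cL_P$ be the restriction of $\cL$ to the lines through $P$, and let $z_P\in Z_{\cL_P}$ be the restriction of $z$. Then the number of components of $(\overline Z_\cL,z)$ is the product of the numbers of components of the germs $(\overline Z_{\cL_P},z_P)$.
\end{lemma}

\begin{proof}
The set $\cL$ is the disjoint union of the $\cL_P$. For a line $\alpha$ through $P$, let $Q_{\alpha,P}=\prod(x-x_c)$, taken over the $c\in\cL_P$ containing $\alpha$. Send $(x_c,F_\alpha)$ to the $x_c$ together with the remainders of each $F_\alpha$ modulo the $Q_{\alpha,P}$. For fixed $\alpha$ these polynomials are coprime near $z$, and their total degree is less than $N$. So this map is a submersion near $z$.

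The equations of $Z_\cL$ involve only the $x_c$ and the remainders. Near $z$, the set $Z_\cL^\circ$ is therefore the preimage of a product $\prod_PT_P$, where $T_P$ is defined by the conditions at the points of $\cL_P$. In the same way $Z^\circ_{\cL_P}$ is the preimage of $T_P$ under a submersion. Taking preimages under a submersion commutes with closure and preserves the number of local components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pencil}]
We use induction on $|I|$. If $\cL$ has one point, then $Z_\cL=Z^\circ_\cL$ is smooth and there is nothing to prove. So assume that $\cL$ has at least two points.

Fix a point $c_0$ and a line $\alpha_0$, and consider the slice $x_{c_0}=0$, $F_{\alpha_0}(0)=0$. Let $V$ be its intersection with $\overline Z_\cL$. Translations of the plane give $\overline Z_\cL\cong V\times\CC^2$, so $V$ is an irreducible affine variety. Homotheties act on it by
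\[
\tau\cdot(x_c,F_\alpha(x))=(\tau x_c,\ \tau F_\alpha(x/\tau)).
\]
A point $z$ of $Z_\cL$ in the slice satisfies $\lim_{\tau\to0}\tau\cdot z=z_a$ exactly when $F_\alpha=a_\alpha x+b_\alpha$ for all $\alpha$. These points form a vector space $W$ with origin $z_a$. The origin is the only point of $W$ whose lines are all concurrent. Let $\nu\colon\widetilde V\to V$ be the normalization, with the lifted action.

\emph{Step 1: each $\tilde z_a\in\nu^{-1}(z_a)$ is the limit, as $\tau\to0$, of the orbit of a point of $\nu^{-1}(W\setminus\{z_a\})$.} Let $B=\bigoplus_{m\in\mathbb Z}B_m$ be the coordinate ring of $\widetilde V$, graded by $g(\tau\cdot z)=\tau^mg(z)$. It is a domain, and $B_1\ne0$ because it contains $x_c$ for $c\ne c_0$. So the projective morphism $\Proj B_{\ge0}\to\Spec B_0$ is dominant, hence surjective. Its source is covered by the quotients $\Spec(B_g)_0$ of $\Spec B_g$, for $g$ homogeneous of positive degree.

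So there are such a $g$ and a point $\tilde z$ with $g(\tilde z)\ne0$, at which the functions in $B_0$ take the same values as at $\tilde z_a$. Let $h$ be homogeneous of negative degree. Some product $g^ih^j$ with $i,j>0$ lies in $B_0$, and it vanishes at the fixed point $\tilde z_a$. Hence $h(\tilde z)=0$. It follows that $\tau\cdot\tilde z\to\tilde z_a$, so $\nu(\tilde z)\in W$. As $\tilde z$ is not fixed, $\nu(\tilde z)\ne z_a$.

\emph{Step 2: admissibility is necessary.} Forgetting lines maps $\overline Z_\cL$ into $\overline Z_{\cL|_J}$. So if $z_a\in\overline Z_\cL$, then Step~1 for $\cL|_J$ gives the required lines.

\emph{Step 3: admissibility is sufficient.} Suppose that $\cL$ is $a$-admissible. Then $W\ne\{z_a\}$. Let $z\in W\setminus\{z_a\}$. Each $\cL_P$ in Lemma~\ref{l:product} is admissible and has fewer lines, and $z_P$ is a translate of its pencil. By induction and that lemma, $z\in V$ and the germ $(V,z)$ is irreducible. As $V$ is closed, $z_a\in V$.

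\emph{Step 4: the germ is irreducible.} By Step~3, the finite map
\[
\nu^{-1}(W\setminus\{z_a\})\to W\setminus\{z_a\}
\]
is bijective, hence a homeomorphism. So its source is connected. Since $\nu$ is finite, the orbit of each point of the source has a limit in the finite set $\nu^{-1}(z_a)$. This limit is determined by the values of the functions in $B_0$, so it varies continuously and is constant. By Step~1, $\nu^{-1}(z_a)$ is a single point.
\end{proof}

\begin{example}[{cf.~\cite[\S6]{dJvS98}}]
Let $\cL$ be the Pappus arrangement with one triple point replaced by three double points. No arrangement of straight lines has exactly these incidences. But $\cL$ is $a$-admissible for the slopes $a$ of a Pappus arrangement. So it is realized by curves near the pencil, on exactly one component.
\end{example}

\section{Injectivity of the incidence map}\label{s:main}

Let $X$ be weighted homogeneous with $d\ge t+1$. Choose an affine coordinate on the central curve, and let $a_\alpha\in\CC$ be the point where the branch $\alpha$ meets it. For the arms at the node, choose further values $a_\alpha$ so that all are distinct. By Pinkham~\cite[Theorem~2.1]{Pi}, a rational weighted homogeneous singularity is determined by its graph and by the points where the branches meet the central curve.

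\begin{theorem}\label{t:main}
For $M\in C\mathcal{I}(X)$, the set $\phi_I^{-1}(M)$ has one element if $\cL(M)$ is $a$-admissible, and it is empty otherwise.
\end{theorem}

\begin{proof}
We use induction on the number of non-initial leaves in the arms. By Lemma~\ref{l:independent} we may use any presentation.

Suppose that every arm has one leaf. The singularity presented by $f_\alpha=a_\alpha x$ has a good $\CC^*$-action, with weights $1,1,l_\alpha-1$ on $x,y,w_\alpha$. So it is $X$, and the assertion follows from Theorems~\ref{t:reduction} and~\ref{t:pencil}.

Otherwise let $k$ be the last leaf of an arm with at least two leaves. Let $v$ be the vertex carrying $k^-$, and let $m$ be the distance from $v$ to $k$. Deleting the path from $v$ to $k$, but not $v$ itself, gives the tree of a star-shaped graph with the same $(d,t)$. Let $X'$ be the weighted homogeneous singularity with this graph and the same points $a_\alpha$.

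On $\widetilde X'$ the curve $E_v$ is the end of a branch. It has a fixed point that lies on no other exceptional curve, and a smooth invariant curve $\Lambda$ crosses it transversally there. Blow up $m$ times along $\Lambda$, starting at this point. All compact curves except the last one form the graph of $X$. The construction is equivariant, so contracting them gives $X$, by Pinkham's theorem.

Choose a general function $x$ on $X'$ whose curves $H_i$ avoid this fixed point, and a presentation $f'$ of $X'$ with coordinate $x$. It identifies $\widetilde X'$ with an open subset of a blow-up of the plane. Since $x$ is a coordinate on $\Lambda$, the image of $\Lambda$ is a graph $y=f_k(x)$. Adding $f_k$, truncated modulo $x^{l_k}$, to $f'$ gives a presentation $f$ of $X$.

Let $M'$ be obtained from $M$ by deleting the row $C_k$ and the columns that become zero. Then $\cL(M')=\cL(M)$ and $z_{f'}=z_f$. By Theorem~\ref{t:reduction}, the number of components of $\Def(X)$ with matrix $M$ equals the number of components of $\Def(X')$ with matrix $M'$. The induction hypothesis completes the proof.
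\end{proof}

\begin{theorem}\label{t:bijective}
Let $X$ be any rational singularity with a star-shaped graph, and suppose that $d\ge t+2$ or $d\ge t=3$. Then $\phi_I\colon\mathcal{C}(X)\to C\mathcal{I}(X)$ is bijective, and every component has a smooth normalization.
\end{theorem}

\begin{proof}
The case $d=t=3$ is part of Theorem~\ref{t:reduction}. In the other cases it suffices to show that $Z$ is smooth and meets $Z^\circ_{\cL(M)}$. This is clear if $\cL(M)$ has only one point, so assume that it has more.

Some line $\gamma$ has at most two points: take an arm at the node if $d\ge t+2$, and any line if $(d,t)=(4,3)$. Then $\gamma$ has exactly two points $c,c'$. Every other line passes through exactly one of them, and every other point lies on exactly two lines. The equations at $c$ and $c'$ determine the constant terms of the $F_\alpha$ with $\alpha\ne\gamma$. Each remaining equation determines the coordinate of its own point, because the slopes $f_\alpha'(0)$ are distinct. So $Z$ is smooth, with $x_c$ and $x_{c'}$ among its coordinates. Two of the curves meet only once near the origin. Hence the points on each curve are distinct whenever $x_c\ne x_{c'}$.
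\end{proof}

N\'emethi and Popescu-Pampu~\cite{NPP} proved that picture deformations of one decorated curve with different incidence matrices have Milnor fibers that are not strongly diffeomorphic. That is, no orientation-preserving diffeomorphism between them respects, up to isotopy, the identification of their boundaries with the link. As in~\cite{PS1}, this gives:

\begin{corollary}
Under the hypotheses of Theorem~\ref{t:main} or Theorem~\ref{t:bijective}, the Milnor fibers of different components are not strongly diffeomorphic.
\end{corollary}

\section{Examples where the incidence map is not injective}\label{s:examples}

\subsection{Examples with $d=t$}

\begin{theorem}\label{t:d=t}
For every $t\ge4$ there are a star-shaped graph with $d=t$ and a matrix $M$ such that $|\phi_I^{-1}(M)|=2$ for every singularity with this graph.
\end{theorem}

\begin{proof}
Let $t=4$. Take a $(-4)$-node with branches $[2]$, $[2,4]$, $[2,4]$, $[2,3]$, where we list the negatives of the self-intersections starting from the node. The arms are $\{0\}$, $\mathbf 1=\{1,1',1''\}$, $\mathbf 2=\{2,2',2''\}$ and $\mathbf 3=\{3,3'\}$. Let $M$ have the following nine columns, each written as the set of rows containing it:
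\begin{itemize}
\item $p,p',p''$ are $\mathbf 1\cup\mathbf 2$ with $1,1',1''$ removed, respectively;
\item $q,q',q''$ are $\mathbf 2\cup\mathbf 3$ with $2,2',2''$ removed, respectively;
\item $r,r'$ are $\mathbf 3\cup\mathbf 1$ with $3,3'$ removed, respectively, and $r''=\mathbf 3\cup\mathbf 1$.
\end{itemize}
Each row has five columns. Two rows share four columns if they lie in one arm, and two otherwise. So $M\in C\mathcal{I}(X)$.

Write $F_1-F_2=uP_{\{p',p''\}}$ and $F_2-F_3=vP_{\{q',q''\}}$. Then $u$, $v$ and $u+v$ are units. The condition on $F_1-F_3$ consists of two equations: its divided difference at $x_{r'},x_{r''}$ vanishes, and so does its value at $x_{r'}$. Lemma~\ref{l:step} adds five equations of the form \eqref{e:step}. Up to units, they express
\begin{equation}\label{e:ties}
x_p-x_{p'},\quad x_{p'}-x_{p''},\quad x_q-x_{q'},\quad x_{q'}-x_{q''},\quad x_r-x_{r'}
\end{equation}
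as products of three differences between variables with different letters.

These five equations and the divided difference define a smooth germ. It has
\[
\lambda=x_{r'}-x_{p'},\qquad\mu=x_{r'}-x_{q'}
\]
among its coordinates. The six equations hold when all nine variables are equal. Hence all differences of the variables lie in the ideal $(\lambda,\mu)$, and those in \eqref{e:ties} lie in $(\lambda,\mu)^3$. The last equation therefore has the form
\[
u(x_{r'})\lambda^2+v(x_{r'})\mu^2+g=0,\qquad g\in(\lambda,\mu)^3.
\]
This is a binary quadratic form in $\lambda,\mu$ with holomorphic coefficients and unit discriminant. So $Y_M$ has two smooth components $\mu=\theta\lambda$, where $\theta^2=-u/v\ne0,1$ at the origin.

On each component, $x_{r''}-x_{r'}=-2\theta\lambda/(1+\theta)$ to first order. So the differences among $x_{p'},x_{q'},x_{r'},x_{r''}$ are unit multiples of $\lambda$. The differences \eqref{e:ties} are then unit multiples of $\lambda^3$. By Lemma~\ref{l:quartet}, so are $x_p-x_{p''}$ and $x_q-x_{q''}$. Thus both components are strict. Since $\Sigma_M$ is trivial, Lemma~\ref{l:fiber} gives the result.

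For $t>4$, add arms consisting of single leaves $4,\dots,t-1$. For each new leaf $e$ and each arm $\alpha$ with $1\le\alpha<e$, add two copies of the column formed by $e$ and the arm $\alpha$. The result is a combinatorial incidence matrix of a star-shaped graph with $d=t$.

In $Y_M/\Sigma_M$ the new $F_e$ are free, and each new pair of columns records the Weierstrass polynomial of $F_e-F_\alpha$. The five equations only acquire values of these polynomials as further factors. So the same argument gives two components of $Y_M/\Sigma_M$. Both contain the locus $\lambda=\mu=0$. On that locus, for general constant terms of the $F_e$, the new points are distinct from each other and from the old ones. So both components are again strict.
\end{proof}

\subsection{Examples with $d=t+1$}

\begin{theorem}\label{t:pappus}
For every $t\ge15$ there is a rational singularity with a star-shaped graph and $d=t+1$ for which $\phi_I$ is not injective.
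\end{theorem}

By Theorem~\ref{t:main}, such a singularity is not weighted homogeneous.

\begin{proof}
Let $\mathcal P$ be the arrangement of nine lines $p_i,q_i,\ell_i$ ($i=1,2,3$) whose triple points are $P=\{p_1,p_2,p_3\}$, $Q=\{q_1,q_2,q_3\}$, and $\{p_i,q_j,\ell_k\}$ for $\{i,j,k\}=\{1,2,3\}$. All its other points are double. For straight lines, Pappus' theorem forces $\ell_1,\ell_2,\ell_3$ through one point $O$.

Take a general such straight configuration with $O=(0,0)$ and $x_Q-x_P=1$. Let $\pi_k$ be the product of the $x$-coordinates of the two triple points of $\mathcal P$ on $\ell_k$. A general projective map preserving each line through $O$ gives a second configuration, which we normalize in the same way. Its vector $(\pi_k')$ is not proportional to $(\pi_k)$. Together the two configurations have $15$ lines, with distinct slopes $a_\alpha$.

Let $\cL$ be the union of two copies of $\mathcal P$ along $\ell_1,\ell_2,\ell_3$, with all new points double. For general $c_1,c_2,c_3\in\CC$, put
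\[
f_{\ell_k}=a_{\ell_k}x+c_kx^2,\qquad f_\alpha=a_\alpha x\ \text{ for the other lines}.
\]
Let $l_\alpha$ be the number of points on the line $\alpha$. This presents a singularity with $(d,t)=(16,15)$, and $\cL$ is one of its combinatorial incidence matrices. By Theorem~\ref{t:reduction}, it suffices to find two components of $(\overline Z_\cL,z_f)$.

Consider one copy of $\mathcal P$. Let $\Omega$ be the smooth germ with the following parameters:
\begin{itemize}
\item the point $P$, and numbers $\lambda,m$ with $Q=P+\lambda(1,m)$, where $m$ is near its value in the straight configuration;
\item the nonconstant coefficients of the curves $p_i,q_j$;
\item the coefficients of degree at least $2$ of the curves $\ell_k$.
\end{itemize}
Let $\ell_k$ pass through $p_i\cap q_j$ and $p_j\cap q_i$. After rescaling about $P$ by $\lambda^{-1}$, the whole figure depends holomorphically on the parameters, and it is straight for $\lambda=0$. We obtain a holomorphic map $\Omega\to Z_{\mathcal P}$, which is a local isomorphism where $\lambda\ne0$. It is finite, because the slope of $\ell_1$ is a nonconstant function of $m$ and the other parameters are functions on $Z_{\mathcal P}$.

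Let $\delta$ be the difference of the $x$-coordinates of $\ell_1\cap\ell_2$ and $\ell_1\cap\ell_3$. By Pappus' theorem, $\delta=\lambda^2h$ with $h$ holomorphic on $\Omega$. When only $\lambda$ varies, $\ell_k$ deviates from its chord by $c_k\pi_k\lambda^2$ at the common point of the three chords. Therefore
\[
h(0)=\sum_k\gamma_kc_k\pi_k,
\]
where the $\gamma_k$ are nonzero and depend only on the slopes of the $\ell_k$. For the second copy we get $\Omega'$ and $\delta=\mu^2h'$ in the same way. The ratio $h(0)/h'(0)$ is a nonconstant function of $(c_k)$, so it is a general nonzero number.

The three curves $\ell_k$ are determined by their nonconstant coefficients, the point $\ell_1\cap\ell_2$, and $\delta$. The first two of these data and $\lambda$ are part of a coordinate system on $\Omega$, because linear maps of the plane move three slopes independently. So the pairs in $\Omega\times\Omega'$ with the same curves $\ell_k$ form the hypersurface
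\[
\lambda^2h=\mu^2h'
\]
in a smooth germ. Its two components $\mu=\pm\lambda\sqrt{h/h'}$ map onto components of $(Z_\cL,z_f)$. These are different, since $\mu/\lambda$ has different limits on them.

On each component, the rescaled figure tends to the union of the first straight configuration and a general rescaling of the second about $O$. In this union the only points of $\cL$ that coincide are the three points $\ell_i\cap\ell_j$. They are distinct for $\lambda\ne0$, because then $\delta\ne0$. So both components meet $Z_\cL^\circ$.

For $t>15$, add lines with only double points. Their curves are free parameters, and the two components persist.
\end{proof}

\end{document}
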